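\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\room}{room}

\title{Submodular Orders Meet Matroids:\\ Passes, Pipage, and Assortments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximization of a monotone set function under a matroid
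constraint when diminishing returns are guaranteed only along one known
ordering of the ground set. Udwani introduced such \emph{submodular orders} to
capture revenue objectives. He gave a $4$-approximation for matroids and showed
that polynomially many value queries cannot beat the ratio $2$. We close this
gap for strong submodular orders, with a randomized polynomial-time
$(2+\eps)$-approximation for every matroid. For weak submodular orders the same
algorithm has ratio $3+\eps$. Following Chakrabarti and Kale, the algorithm
makes repeated passes and weights each element by its marginal value over the
part of the solution that precedes it. The new ingredient is a schedule for
pipage rounding that makes each element negatively dependent on all of its
predecessors.

Our framework also lets the order be chosen during a pass. We use it to
determine the approximability of two matroid-constrained assortment problems:
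one under the Markov chain choice model, and one with customization under a
mixture of logit models. Both admit a $(2+\eps)$-approximation, and for both a
$(2-\eps)$-approximation is NP-hard.
\end{abstract}

\section{Introduction}\label{sec:intro}

Maximizing a monotone submodular function under a matroid constraint is a
central problem of combinatorial optimization, and its approximability is
known exactly~\cite{ccpv,feige}. Many natural objectives narrowly fail to be
submodular. The revenue of a seller who chooses which products to offer is a
standard example, because a cheap product can draw customers away from an
expensive one. Udwani~\cite{udwani} observed that several such objectives do
have diminishing returns when products are considered in a suitable order. He
found optimal algorithms for cardinality and knapsack constraints under this
assumption. For matroids he left a gap between the ratios $2$ and $4$.

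In this work we address that gap. Our starting point is an idea that
Chakrabarti and Kale~\cite{ck} developed for data streams. One can linearize a
submodular function by giving each element a weight equal to its marginal
value on arrival, and one can compute fresh weights on every pass. Such a
weight depends only on earlier elements, so it remains meaningful when
submodularity holds in one direction only.

\medskip
Let $E=[n]$ and let $f:2^E\to\RR_+$ be monotone, with $f(\emptyset)=0$. Write
$f(C\mid A)=f(A\cup C)-f(A)$. The natural order on $E$ is a \emph{strong
submodular order} for $f$ if
\begin{equation}\label{eq:order}
  f(C\mid A)\le f(C\mid B)
\end{equation}
whenever $B\subseteq A$ and every element of $C$ comes after every element of
$A$. It is a \emph{weak submodular order} if \eqref{eq:order} is required only
when $B$ is a prefix of $A$. For a submodular function every order is strong.
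An instance of \emph{submodular order maximization} (SOM) consists of such a
function, its order, and a matroid on $E$. The goal is an independent set $O$
maximizing $f(O)$. An $\alpha$-approximation algorithm outputs an independent
set $S$ with $\EE f(S)\ge f(O)/\alpha$.

We also consider two explicit problems. In both, $E$ is a set of items with
prices $p_e\ge0$, and the chosen set of items must be independent in a matroid.

In \emph{Markov assortment}~\cite{bgg,dgsy}, a customer starts at a random
item and follows a given Markov chain on the items and an absorbing exit state.
From every state the exit is reached with probability one. She buys the first
offered item that she visits. The goal is an offered set $Y$ maximizing the
expected price paid, $\Rev(Y)$.

In \emph{customized assortment}~\cite{eht}, each customer type $g$ has a
probability $\lambda_g$ and multinomial logit weights $v_{ge}\ge0$. Offering
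$Y$ to type $g$ earns
\[
  \Rev_g(Y)=\frac{\sum_{e\in Y}p_ev_{ge}}{1+\sum_{e\in Y}v_{ge}}\,.
\]
The seller stocks a set $X$ and shows each type its own subset. The goal is to
maximize $\sum_g\lambda_g\max_{Y\subseteq X}\Rev_g(Y)$.

\subsection{Our Results}\label{sec:results}

Our main theorem settles SOM for strong orders. Throughout, $r$ is the rank of
the matroid and $0<\eps\le1$.

\begin{theorem}\label{thm:strong}
  For strong submodular orders, SOM over an arbitrary matroid has a randomized
  $(2+\eps)$-approximation algorithm. It runs in time polynomial in the input
  size and $1/\eps$, and it makes $O(n^2r/\eps^2)$ value queries.
\end{theorem}

The ratio $2$ is optimal, by Udwani's lower bound (\Cref{thm:oracle}). For weak
orders we improve on the ratio $4$, but we do not reach $2$.

\begin{theorem}\label{thm:weak}
  For weak submodular orders, the same algorithm is a
  $(3+\eps)$-approximation.
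\end{theorem}

Both results come from one framework, in which a pass is guided by a point $y$
of the matroid base polytope. The pass rounds $y$ to an independent set $S$ and
reports the marginal weights $w$ that $S$ induces. Between passes, a no-regret
algorithm for \emph{linear} objectives updates $y$. The difficulty is that $w$
depends on $S$, so a rounding that merely preserves the marginals $y$ might
select elements just when their weights are small. We prevent this by
performing the rounding steps in the order of the pass.

The framework does not need the order to be fixed in advance. This gives tight
results for both assortment problems.

\begin{theorem}\label{thm:assort}
  Markov assortment and customized assortment, over an arbitrary matroid, have
  randomized polynomial-time $(2+\eps)$-approximation algorithms.
\end{theorem}

\begin{theorem}\label{thm:hard}
  For every constant $\eps>0$, it is NP-hard to approximate within $2-\eps$
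  either Markov assortment over a partition matroid, or customized assortment
  under a cardinality constraint.
\end{theorem}

Two questions remain open. We do not know the optimal ratio for weak orders,
which lies in $[2,3]$. We also do not know whether Markov assortment is hard
within $2-\eps$ under a plain cardinality constraint.

\subsection{Context}\label{sec:context}

The closest earlier work is Udwani's~\cite{udwani}. For weak submodular orders
he obtained the ratio $2+\eps$ under a cardinality or knapsack constraint. For
matroids he obtained the ratio $4$, using a one-pass exchange algorithm of the
kind found in~\cite{ck,cgq}. He derived the same ratios for both assortment
problems. We know of no later improvement for general matroids.

Blanchet, Gallego, and Goyal~\cite{bgg} introduced the Markov chain choice
model and solved its unconstrained problem. D\'esir, Goyal, Segev, and
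Ye~\cite{dgsy} gave a $(2+\eps)$-approximation under a cardinality constraint
and proved APX-hardness. El Housni and Topaloglu~\cite{eht} introduced
customized assortment and proved it hard to approximate better than $e/(e-1)$.
The table compares the earlier bounds known to us with ours.

\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{Earlier} & \multicolumn{2}{c}{Now}\\
 Objective (any matroid) & algorithm & hardness & algorithm & hardness\\ \hline
 Strong order & $4$ & $2$ & $2+\eps$ & $2$\\
 Weak order & $4$ & $2$ & $3+\eps$ & $2$\\
 Markov assortment & $4$ & APX & $2+\eps$ & $2$\\
 Customized assortment & $4$ & $e/(e-1)$ & $2+\eps$ & $2$
\end{tabular}
\end{center}

We use three ideas of Udwani's. \Cref{lem:cert} is a version of his bound for
interleaved sets, which parallels the bound on the optimum in~\cite{ck}.
\Cref{lem:mnl} is his. The rule in \Cref{sec:markov}, which draws new items from
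an optimal unconstrained assortment, follows his treatment of the Markov model.

\subsection{Other Related Work}\label{sec:related}

Pipage rounding is due to Ageev and Sviridenko~\cite{as}. Its matroid and
randomized versions are in~\cite{ccpv,cvz}, and each of our rounding steps is a
standard randomized pipage step. Our contribution is the choice of steps and
the resulting dependence property. For uniform matroids our schedule is
essentially ordered pivotal sampling~\cite{dt,srinivasan}. Qiu and
Singla~\cite{qs} studied \emph{weak negative regression}, in which each element
is negatively dependent on all the others. We obtain, for every matroid, the
one-sided version in which it is negatively dependent on its predecessors.

Our outer loop is online gradient ascent with lazy
projections~\cite{zinkevich}. Gradient ascent is known to give a
$2$-approximation for monotone continuous submodular objectives~\cite{hsk}.
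Our reductions use random colorings of labels, as in Feige's
reduction~\cite{feige}. One of them also replaces vertices by tuples, as in
Moshkovitz's fortification~\cite{moshkovitz}.

\subsection{Motivation and Significance of the Results}

\Cref{thm:strong} shows that, under a strong order, an arbitrary matroid is no
harder than a cardinality constraint. Two familiar approaches do not give this.
The first is to refine the one-pass exchange algorithm. For submodular
functions the best one-pass semi-streaming ratio is at most
$3.147$~\cite{flnsz} and, by a recent lower bound, at least $3.13$~\cite{hmm}.
The second is to optimize the multilinear extension and then round. The usual
rounding analysis needs all mixed second derivatives to be nonpositive, and a
submodular order does not ensure this. Under our schedule, the only mixed
derivative that matters at any step is one that the order controls.

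\section{Preliminaries}\label{sec:prelim}

We access $f$ by a value oracle, whose answers are rationals of polynomial
length, and the matroid by an independence oracle. We discard loops, so that
$\Delta:=\max_ef(\{e\})\le f(O)$. We assume $\Delta>0$, since otherwise all
the objectives that we consider vanish. By monotonicity we may take the optimal
set $O$ to be a base. We write $A+e$ and $A-e$ for $A\cup\{e\}$ and
$A\setminus\{e\}$, and $x(A)$ for $\sum_{e\in A}x_e$. Weight functions are
identified with vectors.

The \emph{base polytope}, which is the convex hull of the indicator vectors of
bases, is
\[
  P=\{x\in\RR^E:\ x(E)=r,\ \ x(A)\le\rk(A)\text{ for all }A\subseteq E\}
  \subseteq[0,1]^E .
\]
A set $A$ is \emph{tight} at $x\in P$ if $x(A)=\rk(A)$. Tight sets are closed
under union and intersection. Two elements are \emph{separated} at $x$ if some
tight set contains exactly one of them, and otherwise they are \emph{tied}.
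Being tied is an equivalence relation. For $i\ne j$, put
\[
  \room_x(j,i)=\min\{\rk(A)-x(A):\ j\in A,\ i\notin A\}.
\]
This is the largest amount of mass that can be moved from $i$ to $j$ without
leaving $P$. The elements $i,j$ are tied exactly when $\room_x(j,i)$ and
$\room_x(i,j)$ are both positive. These quantities, and the Euclidean
projection of a rational point onto $P$, can be computed exactly in polynomial
time by submodular function minimization~\cite{fujishige}.

We record two facts about orders. First, by adding the elements of $C$ one at
a time in increasing order, we see that the order is strong if and only if
\begin{equation}\label{eq:single}
  X\mapsto f(j\mid X)\ \text{ is nonincreasing on subsets of $[j-1]$, for every $j$.}
\end{equation}
Second, even a weak order gives $f(C\mid B+j)\le f(C\mid B)$ when $B$ precedes
$j$ and $j$ precedes $C$. Rearranging, we get
\begin{equation}\label{eq:swap}
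  f(j\mid B\cup C)\le f(j\mid B).
\end{equation}

\subsection{Hardness of SOM}

The following bound is known. We include a short proof for completeness.

\begin{theorem}[Udwani~\cite{udwani}]\label{thm:oracle}
  No algorithm making polynomially many value queries achieves a constant ratio
  below $2$ for SOM, even for strong orders and a cardinality constraint.
\end{theorem}
\begin{proof}
  Let $E=[k^2]+d$, with $d$ last, and allow $k+1$ elements. Let $H$ be a random
  $k$-subset of $[k^2]$ and let $h=\lceil\sqrt k\,\rceil$. For
  $X\subseteq[k^2]$, define
  \[
    f(X)=|X|,\qquad f(X+d)=\max\{|X|,\ k+(|X\cap H|-h)^+\}.
  \]
  This function is monotone, satisfies \eqref{eq:single}, and has
  $f(H+d)=2k-h$. We have $f(X+d)=\max\{|X|,k\}$ unless $|X|<2k$ and
  $|X\cap H|>h$. For a fixed $X$, this exception has probability at most
  $\binom{2k}{h}k^{-h}\le2^h/h!$. Count the output as a query. With probability
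  $1-o(1)$ no query is exceptional, and then the output has value at most $k+1$.
\end{proof}

\subsection{A Framework for Multi-Pass SOM Algorithms}\label{sec:framework}

A pass scans elements one at a time. It maintains the set $U$ of
\emph{unscanned} elements and a set $K$ of scanned elements that are still
\emph{kept}. A \emph{scan rule} looks at $(K,U)$ and either names the next
element $j\in U$ or halts. \Cref{alg:main} gives the full algorithm, which can
be run with any scan rule.

\begin{algorithm}[!ht]
\caption{~~Generic Multi-Pass Algorithm}\label{alg:main}
\begin{algorithmic}[1]\small
\Function{Multi-Pass}{$\eps$}
  \State $\beta\gets\eps/4$,\ \ $T\gets\lceil rn/\beta^2\rceil$,\ \
         $\eta\gets\beta/(n\Delta)$,\ \ $z\gets0$
  \For{$t=1,\dots,T$}
    \State $y_t\gets$ the Euclidean projection of $z$ onto $P$
    \State $(S_t,w_t)\gets\Call{Scan}{y_t}$,\ \ $z\gets z+\eta w_t$
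  \EndFor
  \State \Return a set $S_t$ of largest value
\EndFunction
\Statex
\Function{Scan}{$y$}
  \State $x\gets y$,\ \ $K\gets\emptyset$,\ \ $U\gets E$
  \While{the scan rule names an element $j\in U$}
    \State $K_j\gets K$
    \If{some $i\in E\setminus U$ is tied with $j$ at $x$}
      \State $a\gets\room_x(j,i)$,\ \ $b\gets\room_x(i,j)$
      \State $Z\gets a$ with probability $b/(a+b)$, and $Z\gets-b$ otherwise
        \Comment{$\EE Z=0$}
      \State $x_j\gets x_j+Z$,\ \ $x_i\gets x_i-Z$
    \EndIf
    \State $U\gets U-j$,\ \ $K\gets\{e\in E\setminus U:x_e>0\}$
  \EndWhile
  \State $S\gets K$
  \State $w(j)\gets f(j\mid S\cap K_j)$ for $j\notin U$, and $w(j)\gets0$ for $j\in U$
  \State \Return $(S,w)$
\EndFunction
\end{algorithmic}
\end{algorithm}

We call the iteration that scans $j$ \emph{stage $j$}, and we call $i$, if it
exists, the \emph{partner} of $j$. A stage changes only the coordinates of $j$
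and its partner. Hence $x_j=y_j$ until stage $j$ begins.

\begin{definition}\label{def:sound}
  A scan rule is \emph{sound} for $f$ if the following hold in every state
  $(K,U)$ that can arise.
  \begin{enumerate}
  \item[(S1)] If it names $j$, then $f(j\mid B\cup C)\le f(j\mid B)\le f(\{j\})$
    for all $B\subseteq K$ and $C\subseteq U-j$.
  \item[(S2)] If it halts, then $f(K\cup U)=f(K)$.
  \end{enumerate}
  It is \emph{strongly sound} if, in addition, the following holds.
  \begin{enumerate}
  \item[(S3)] If it names $j$, then $f(j\mid B')\le f(j\mid B)$ for all
    $B\subseteq B'\subseteq K$.
  \end{enumerate}
\end{definition}

The \emph{fixed-order rule} names the first element of $U$, and halts when $U$
is empty. For a weak order it is sound, by \eqref{eq:swap} and by
\eqref{eq:order} with $B=\emptyset$. For a strong order it is strongly sound,
by \eqref{eq:single}.

\begin{lemma}[From one pass to many]\label{lem:generic}
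  Suppose that the scan rule is sound. Suppose also that, for some $\rho\le2$
  and every $y\in P$, the output of \textsc{Scan}$(y)$ satisfies
  $\EE\ip{y}{w}\le\rho\,\EE f(S)$. Then \Cref{alg:main} is a
  $(1+\rho+\eps)$-approximation.
\end{lemma}

\textbf{\Cref{sec:onepass}} analyzes a single pass and shows that a strongly
sound rule gives $\rho=1$. \textbf{\Cref{sec:multipass}} proves
\Cref{lem:generic} and \Cref{thm:strong}. \textbf{\Cref{sec:weak}} obtains
$\rho=2$ for weak orders. \textbf{\Cref{sec:assort}} treats the assortment
problems, with one reduction deferred to the appendix.

\section{A Single Pass via Ordered Rounding}\label{sec:onepass}

Fix $y\in P$ and consider one call to \textsc{Scan}$(y)$.

\begin{lemma}\label{lem:feasible}
  After every stage, $x\in P$, the scanned elements are pairwise separated, and
  $K$ is independent. A coordinate that is zero stays zero. If all elements are
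  scanned, then $x=\one_S$ and $S$ is a base.
\end{lemma}
\begin{proof}
  We use induction on the stages. Since the scanned elements are pairwise
  separated, at most one of them is tied with $j$. If none is, then $x$ does
  not change and $j$ is already separated from all of them. Otherwise let $i$
  be the partner. The move stays in $P$ by the definition of $\room$. Every
  tight set contains both or neither of $i$ and $j$, so it stays tight, and all
  existing separations persist. The set attaining the minimum that defines the
  chosen step becomes tight, and it separates $i$ from $j$.

  If $x_e=0$, then $r=x(E-e)\le\rk(E-e)\le r$. So $E-e$ is tight, $e$ is
  separated from every other element, and $x_e$ never moves again.

  Now take a maximal chain of tight sets
  $\emptyset=A_0\subset\dots\subset A_q=E$. Suppose a tight set $A$ separated
  two elements of $A_h\setminus A_{h-1}$. Then $A_{h-1}\cup(A\cap A_h)$ would
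  be tight and would lie strictly between $A_{h-1}$ and $A_h$. Hence each
  difference $A_h\setminus A_{h-1}$ contains at most one scanned element. If
  that element $e$ is in $K$, then
  \[
    \rk(A_{h-1}+e)\ge x(A_{h-1})+x_e>\rk(A_{h-1}).
  \]
  So, listed along the chain, no element of $K$ is spanned by the previous
  ones, and $K$ is independent. If all elements are scanned, then each
  difference is a singleton $\{e\}$, and $x_e=\rk(A_h)-\rk(A_{h-1})\in\{0,1\}$.
\end{proof}

In particular, an element that leaves $K$ never returns. Thus $S\cap K_j$ is
exactly the set of elements of $S$ scanned before $j$, and telescoping gives
$w(S)=f(S)$. The next lemma bounds the optimum in terms of these weights.

\begin{lemma}\label{lem:cert}
  For a sound rule, every outcome satisfies $f(O)\le f(S)+w(O)$ and
  $0\le w(e)\le\Delta$ for all $e$.
\end{lemma}
\begin{proof}
  The bounds on $w(e)$ follow from monotonicity and (S1). Start from $S\cup O$
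  and delete the scanned elements of $O\setminus S$, in the order in which they
  were scanned. Just after $j$ is deleted, the remaining set is
  $(S\cap K_j)\cup C$, where $C$ consists of elements not scanned by the end of
  stage $j$. By (S1), this deletion costs at most $f(j\mid S\cap K_j)=w(j)$.
  The set left at the end lies in $S\cup U$, so by (S2) its value is at most
  $f(S)$. Hence $f(O)\le f(S\cup O)\le f(S)+w(O)$.
\end{proof}

It remains to compare $f(S)$ with $\ip yw$. Let $R(x)$ contain each element $e$
independently with probability $x_e$. For each scanned $j$, define
\[
  G_j(x)=\EE_R\,f\big(j\mid R(x)\cap K_j\big).
\]
This is a nonnegative multilinear polynomial in the variables indexed by $K_j$,
and it is determined when stage $j$ begins. It is used only in the analysis.
Our potential is
\[
  \Phi=\sum_{j\text{ scanned}}(x_j-y_j)\,G_j(x),
\]
which is initially zero.

\begin{lemma}\label{lem:drift}
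  Condition on the history up to the start of stage $j$, and let $x$ be the
  point at that time. If $j$ has no partner, then $\Phi$ does not change.
  If $j$ has partner $i$, then the expected change in $\Phi$ is
  $-\EE[Z^2]\,\partial_iG_j(x)$.
\end{lemma}
\begin{proof}
  With no partner, $x$ is unchanged, and the new term is zero because
  $x_j=y_j$.

  Suppose $j$ has partner $i$, and let $e$ be an element scanned earlier. The
  term $(x_e-y_e)G_e(x)$ does not involve $x_j$. It is affine in $x_i$, because
  $G_e$ is multilinear and does not involve $x_e$. Since $\EE Z=0$, the
  expected change in this term is zero. After the move, the new term equals
  $Z\big(G_j(x)-Z\,\partial_iG_j(x)\big)$. Its expectation is
  $-\EE[Z^2]\,\partial_iG_j(x)$.
\end{proof}

This is where the schedule matters. Every move involves the newest element, so
no earlier term ever sees two of its variables move together.

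\begin{lemma}\label{lem:pass}
  For a strongly sound rule, $\EE\ip yw\le\EE f(S)$.
\end{lemma}
\begin{proof}
  A partner $i$ of $j$ has $x_i>0$, so $i\in K_j$. By (S3) we have
  $\partial_iG_j\le0$. There are at most $n$ stages, so \Cref{lem:drift} gives
  $\EE\Phi\ge0$ when the pass ends.

  Fix an outcome, with final point $x$, which may be fractional if the rule
  halted early. Let $R=R(x)\setminus U$, so that $R\subseteq S$. The elements
  of $R$ scanned before $j$ form the set $R\cap K_j$, which is independent of
  the event $j\in R$. Telescoping gives
  \[
    \sum_{j\text{ scanned}}x_jG_j(x)=\EE_R f(R)\le f(S).
  \]
  Also $R\cap K_j\subseteq S\cap K_j$, so (S3) gives $G_j(x)\ge w(j)$.
  Therefore $\Phi\le f(S)-\ip yw$. Taking expectations completes the proof.
\end{proof}

\Cref{lem:drift} uses nothing about $f$, so we may replace each
$f(j\mid\cdot)$ by any nonincreasing function. With the fixed-order rule, this
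yields a fact about matroids alone. The random base $S$ has marginals $y$, and
$\Pr[j\in S\mid\mathcal E]\le y_j$ for every increasing event $\mathcal E$ of
positive probability that depends only on $S\cap[j-1]$.

\section{A Multi-Pass SOM Algorithm}\label{sec:multipass}

The weights change from pass to pass, and they depend on the algorithm's own
choices. This is harmless, because the following standard regret bound holds
for every sequence of weights.

\begin{lemma}\label{lem:regret}
  If $0\le w_t(e)\le\Delta$ for all $t$ and $e$, then
  $\sum_{t=1}^T\big(w_t(O)-\ip{y_t}{w_t}\big)\le\beta T\Delta$.
\end{lemma}
\begin{proof}
  Let $\Psi(z)=\max_{y\in P}\big(\ip zy-\|y\|^2/2\big)$. The maximum is attained
  at the projection $y(z)$ of $z$ onto $P$. By strong concavity,
  $\ip zy-\|y\|^2/2\le\Psi(z)-\|y-y(z)\|^2/2$ for all $y\in P$. For every vector
  $u$ we also have $\ip u{y-y(z)}-\|y-y(z)\|^2/2\le\|u\|^2/2$. Together these
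  give
  \[
    \Psi(z+u)\le\Psi(z)+\ip u{y(z)}+\|u\|^2/2 .
  \]
  Apply this in each pass with $u=\eta w_t$, and sum. We have $\Psi(0)\le0$.
  Since $\one_O\in P$, the final value of $\Psi$ is at least
  $\eta\sum_tw_t(O)-r/2$. Hence
  \[
    \sum_{t=1}^T\big(w_t(O)-\ip{y_t}{w_t}\big)
    \le\frac r{2\eta}+\frac{\eta Tn\Delta^2}2
    =\frac{rn\Delta}{2\beta}+\frac{\beta T\Delta}2\le\beta T\Delta .\qedhere
  \]
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{lem:generic}}]
  Every $S_t$ is independent, by \Cref{lem:feasible}. By
  \Cref{lem:cert,lem:regret}, every outcome satisfies
  \[
    Tf(O)\le\sum_t\big(f(S_t)+w_t(O)\big)
    \le\sum_t\big(f(S_t)+\ip{y_t}{w_t}\big)+\beta Tf(O).
  \]
  The point $y_t$ is determined before pass $t$. Applying the hypothesis
  conditionally on the earlier passes gives
  $\EE\ip{y_t}{w_t}\le\rho\,\EE f(S_t)$. Thus
  \[
    (1-\beta)f(O)\le(1+\rho)\,\EE\max_tf(S_t).
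  \]
  Finally, $(1+\rho)/(1-\eps/4)\le1+\rho+\eps$ when $\rho\le2$ and $\eps\le1$.
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{thm:strong}}]
  The fixed-order rule is strongly sound. By \Cref{lem:pass}, we may apply
  \Cref{lem:generic} with $\rho=1$.

  There are $O(rn/\eps^2)$ passes. Each uses $O(n)$ value queries, one
  projection, and $O(n^2)$ evaluations of $\room$. The vector $z$ is a scaled
  sum of polynomially many differences of oracle answers, so $z$ and $y_t$ have
  polynomial length. Within a pass, every coordinate of $x$ remains an integer
  multiple of the reciprocal of a common denominator of $y_t$. So the running
  time is polynomial.
\end{proof}

\section{Generalization to Weak Orders}\label{sec:weak}

Under a weak order, the derivative $\partial_iG_j$ can be positive. We show
that it is at most $G_i$, and we pay for it with the growth of $x_i^2$.

\begin{lemma}\label{lem:weakpass}
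  For a weak order and the fixed-order rule, $\EE\ip yw\le2\,\EE f(S)$.
\end{lemma}
\begin{proof}
  Consider stage $j$, with partner $i<j$. For $X\subseteq[j-1]-i$, monotonicity
  and \eqref{eq:swap} give
  \[
    f(j\mid X+i)-f(j\mid X)=f(i\mid X+j)-f(i\mid X)\le f(i\mid X\cap[i-1]).
  \]
  Take $X=(R(x)\cap K_j)-i$. Then $X\cap[i-1]=R(x)\cap K_i$, because zero
  coordinates stay zero. Taking expectations over $R(x)$, we get
  $\partial_iG_j(x)\le G_i(x)$. By \Cref{lem:drift}, the expected change in
  $\Phi$ is at least $-\EE[Z^2]\,G_i(x)$.

  Now let $Q=\sum_{e\text{ scanned}}x_e^2\,G_e(x)$. For an earlier element
  $e\ne i$, its term is affine in $x_i$ and does not involve $x_j$, so its
  expected change is zero. The polynomial $G_i$ involves neither $x_i$ nor
  $x_j$, so the term of $i$ grows in expectation by $\EE[Z^2]\,G_i(x)$. The new
  term, that of $j$, is nonnegative. Thus $\Phi+Q$ does not decrease in
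  expectation. In a stage with no partner, $\Phi$ is unchanged and $Q$ gains a
  nonnegative term.

  It follows that $\EE[\Phi+Q]\ge0$ at the end of the pass. At that point
  $x=\one_S$ by \Cref{lem:feasible}, so $G_j(x)=w(j)$ for all $j$. Hence
  $\Phi=f(S)-\ip yw$ and $Q=f(S)$.
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{thm:weak}}]
  The fixed-order rule is sound. By \Cref{lem:weakpass}, we may apply
  \Cref{lem:generic} with $\rho=2$.
\end{proof}

\section{Assortment Optimization Over Matroids}\label{sec:assort}

\subsection{Customized Assortment}

\begin{lemma}[Udwani~\cite{udwani}]\label{lem:mnl}
  Nonincreasing order of price is a strong submodular order for the customized
  assortment objective.
\end{lemma}
\begin{proof}
  Condition \eqref{eq:single} is preserved by nonnegative combinations, so it
  suffices to consider $f(X)=\max_{Y\subseteq X}\Rev_g(Y)$ for one type $g$.
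  Let $X$ precede $j$. Adding an item to an offered set replaces the revenue by
  a weighted average of the old revenue and the item's price. So if
  $f(X)\ge p_j$, then $f(j\mid X)=0$. If $f(X)<p_j$, then every subset of $X+j$
  has revenue at most $p_j$, and adding items of $X+j$ never hurts. In that case
  $f(X)=\Rev_g(X)$ and $f(X+j)=\Rev_g(X+j)$. In both cases,
  \[
    f(j\mid X)=\frac{v_{gj}\,(p_j-f(X))^+}{1+v_{gj}+\sum_{e\in X}v_{ge}}\,,
  \]
  which is nonincreasing in $X$.
\end{proof}

The same averaging argument shows that each type has an optimal subset
consisting of the most expensive stocked items. So the objective can be
evaluated in polynomial time.

\subsection{Markov Assortment}\label{sec:markov}

Let $f(X)=\max_{Y\subseteq X}\Rev(Y)$. Matroid loops are removed from $E$ but
remain states of the chain. Let $V_X(u)$ be the largest expected price that a
stopping rule can collect, starting at state $u$, if it may stop only at items
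of $X$. Put
\[
  \Gamma(X)=\{e\in X:\ V_X(e)=p_e\}.
\]
We use standard facts about optimal stopping in finite absorbing chains; see
\cite{bgg} for their use in this model. The function $V_X$ is computable by
linear programming. From every starting state, it is optimal to stop at the
first visit to $\Gamma(X)$. Consequently $f(X)=\Rev(\Gamma(X))$, and this is
the average of $V_X$ under the starting distribution.

If $e\in X'\subseteq X$, then $p_e\le V_{X'}(e)\le V_X(e)$. Hence
\begin{equation}\label{eq:nested}
  \Gamma(X)\cap X'\subseteq\Gamma(X')\qquad\text{for all }X'\subseteq X.
\end{equation}
Our scan rule names any element of $U\cap\Gamma(K\cup U)$, and halts if there
is none.

\begin{lemma}\label{lem:markov}
  This rule is strongly sound.
\end{lemma}
\begin{proof}
  The set $K\cup U$ only shrinks, and an element enters $K$ only after being
  named. By \eqref{eq:nested}, we therefore always have
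  $K\subseteq\Gamma(K\cup U)$. If the rule halts, then $\Gamma(K\cup U)=K$, so
  $f(K\cup U)=\Rev(K)\le f(K)$. This gives (S2).

  Suppose the rule names $j$. Take $B\subseteq B'\subseteq K$ and
  $C\subseteq U-j$, and put $X=B'\cup C$. We prove that
  $f(j\mid X)\le f(j\mid B)$. This implies both (S1) and (S3).

  For a set $Y\ni j$, let $h(Y)$ be the probability that $j$ is the first item
  of $Y$ that the customer visits. Let $Y=\Gamma(X+j)$. By \eqref{eq:nested} we
  have $Y\supseteq B+j$, and so $h(Y)\le h(B+j)$. Consider the following
  stopping rule for $X$. Wait for the first visit to $Y$. Stop if the item is
  not $j$, and otherwise continue optimally for $X$. This rule collects
  $f(X+j)-h(Y)(p_j-V_X(j))$. Since $V_B(j)\le V_X(j)\le V_{X+j}(j)=p_j$, we get
  \[
    f(j\mid X)\le h(Y)\big(p_j-V_X(j)\big)\le h(B+j)\big(p_j-V_B(j)\big).
  \]
  By \eqref{eq:nested} again, $\Gamma(B)=B$ and $\Gamma(B+j)=B+j$. Offering
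  $B+j$ rather than $B$ changes the outcome only when $j$ is visited first. So,
  by the Markov property, the right-hand side equals
  $\Rev(B+j)-\Rev(B)=f(j\mid B)$.
\end{proof}

\begin{proof}[\textbf{Proof of \Cref{thm:assort}}]
  For customized assortment, combine \Cref{lem:mnl} and \Cref{thm:strong}. For
  Markov assortment, run \Cref{alg:main} with the rule above, which takes
  polynomial time. By \Cref{lem:markov,lem:pass,lem:generic}, it returns a
  $(2+\eps)$-approximate set $S$ for $f$. We offer $\Gamma(S)$, which is
  independent and earns $f(S)$.
\end{proof}

\subsection{Matching Lower Bounds}\label{sec:hard}

A \emph{Label Cover} instance is a biregular bipartite graph with sides
$\cA,\cB$, together with alphabets $\Sigma,\Sigma'$ and a map
$\pi_{ab}:\Sigma\to\Sigma'$ for each edge $ab$. A labeling $\ell$ satisfies the
edge $ab$ if $\pi_{ab}(\ell(a))=\ell(b)$. We use the following consequence of
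the PCP theorem and parallel repetition~\cite{almss,raz}. For every $\delta>0$
there are constant-size alphabets for which it is NP-hard to distinguish
\textsc{yes} instances, where some labeling satisfies all edges, from
\textsc{no} instances, where every labeling satisfies at most a $\delta$
fraction of them.

\begin{proof}[\textbf{Proof of \Cref{thm:hard}}]
  We treat Markov assortment here and customized assortment in \Cref{app:hard}.
  Fix a large integer $m$ and take $\delta=m^{-3}$.

  For each $a\in\cA$ and $\sigma\in\Sigma$, create a \emph{label item}
  $(a,\sigma)$ of price $|\Sigma|$. For each triple $g=(b,\varphi,c)$ with
  $b\in\cB$, $\varphi:\Sigma'\to[m]$, and $c\in[m]$, create an item $d_g$ of
  price $1/m$. The partition matroid allows one label item for each $a$, and it
  allows all the items $d_g$.

  The customer starts at a uniformly random $d_g$. From there she picks a
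  uniform neighbor $a$ of $b$ and a uniform $\sigma\in\Sigma$. She moves to
  $(a,\sigma)$ if $\varphi(\pi_{ab}(\sigma))=c$, and exits otherwise. From a
  label item she exits.

  Fix a feasible set of label items, that is, a partial labeling of $\cA$. Let
  $\mu_b(\tau)$ be the fraction of neighbors of $b$ that have a label projecting
  to $\tau\in\Sigma'$. If $d_g$ is not offered, a customer starting there pays
  \[
    z_g=\sum_{\tau}\mu_b(\tau)\,\one[\varphi(\tau)=c]
  \]
  in expectation. So the best choice of the items $d_g$ earns
  $\EE_g\max\{1/m,z_g\}$.

  In a \textsc{yes} instance, a satisfying labeling makes $z_g$ equal to $1$
  with probability $1/m$, and $0$ otherwise. The revenue is $(2m-1)/m^2$.

  In a \textsc{no} instance we have $\EE_b\max_\tau\mu_b(\tau)\le\delta$, since
  each $b$ could be given a maximizing label. Given $b$ and $c$, the indicators
  in $z_g$ are independent, each with mean $1/m$. So $z_g$ has conditional mean
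  at most $1/m$, and conditional variance at most
  $\sum_\tau\mu_b(\tau)^2/m\le\max_\tau\mu_b(\tau)/m$. By Cauchy--Schwarz, the
  revenue is at most $1/m+\sqrt{\delta/m}=(m+1)/m^2$.

  The ratio $(2m-1)/(m+1)$ exceeds $2-\eps$ for large $m$.
\end{proof}

\appendix

\section{Details of the Reduction for Customized Assortment}\label{app:hard}

A cardinality constraint allows a solution to put many labels on a few
vertices. We counter this in two ways. We replace vertices by tuples, which
evens out moderate imbalances. We also sample at many scales, so that large
imbalances run into the saturation of the logit model.

\subsection{The Instance}

Fix a large integer $m$. Put $\kappa_0=1$, and for $s\in[m]$ put
$q_s=m^4\kappa_{s-1}^2$ and $\kappa_s=m^3q_s$. Let $\kappa=\kappa_m$,
$D=m^2\kappa^2$, and $\delta=1/(m^3\kappa^2)$. Take a Label Cover instance with
soundness $\delta$ and $|\cA|\ge2$.

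There is a label item $(u,\sigma)$ of price $m$ for each $u\in\cA^D$ and
$\sigma\in\Sigma^D$. There is one further item $d$, of price $1/m$. The seller
may stock $|\cA|^D+1$ items.

A customer type is drawn as follows. Choose $s\in[m]$, $b\in\cB$,
$\varphi:\Sigma'\to[m]$, and $c\in[m]$, uniformly and independently. Then draw
$q_s$ independent \emph{probes} $(u,i)$. In a probe, $i\in[D]$ is uniform,
$u_i$ is a uniform neighbor of $b$, and the other coordinates of $u$ are uniform
in $\cA$. By biregularity, each $u$ is uniform in $\cA^D$ when $b$ is not
conditioned on. The probe $(u,i)$ \emph{hits} each item $(u,\sigma)$ with
$\varphi(\pi_{u_ib}(\sigma_i))=c$.

The type gives weight $m$ to $d$. To a label item it gives weight $1/(mq_s)$
times the number of probes that hit it. Since $m$ and the alphabets are
constants, the instance has polynomial size.

For a set $X$ of label items, let $z(X)$ be the average, over the probes, of
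the number of items of $X$ that are hit. Offering $X$ to this type earns
$z(X)/(1+z(X)/m)$. Offering $d$ alone earns $1/(m+1)$.

\subsection{Analysis}

In a \textsc{yes} instance with satisfying labeling $\ell$, stock $d$ and all
items $(u,(\ell(u_1),\dots,\ell(u_D)))$. With probability $1/m$ we have
$\varphi(\ell(b))=c$, and then $z=1$. To all other types we offer $d$ alone.
The revenue is at least
\begin{equation}\label{eq:yes}
  \frac1m\cdot\frac m{m+1}+\Big(1-\frac1m\Big)\frac1{m+1}=\frac{2m-1}{m(m+1)}\,.
\end{equation}

Now consider a \textsc{no} instance, and let $X$ be the set of stocked label
items. Adding $d$ to an offer averages its revenue with $1/m$. So each type
pays at most $\max\{1/m,\min\{z(X),m\}\}$. Let $n_u$ be the number of items of
$X$ at the tuple $u$. Then $\EE_un_u\le1+|\cA|^{-D}\le1+1/m$.

Given $s$, call $u$ \emph{light} if $n_u\le\kappa_{s-1}$, \emph{heavy} if
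$n_u>\kappa_s$, and \emph{medium} otherwise. Let $z^L$ and $z^M$ be the
contributions of the light and medium tuples to $z(X)$. The type pays at most
\begin{equation}\label{eq:split}
  \max\{1/m,z^L\}+z^M+m\cdot\one[\text{some probe has a heavy tuple}].
\end{equation}

By Markov's inequality and a union bound, the last term has expectation at most
$m\cdot2q_s/\kappa_s=2/m^2$. A probe hits each item at its tuple with
probability $1/m$, and each tuple is medium for at most one $s$. Hence
$\EE z^M\le2/m^2$.

For the first term, fix $s$. We have $\EE z^L\le1/m+1/m^2$. Let $\mu_b(\tau)$
be the expected number of items $(u,\sigma)\in X$ with $u$ light and
$\pi_{u_ib}(\sigma_i)=\tau$, for a random probe $(u,i)$ given $b$. Then
$\sum_\tau\mu_b(\tau)\le\kappa$, and
\[
  \psi:=\EE[z^L\mid b,\varphi,c]=\sum_\tau\mu_b(\tau)\,\one[\varphi(\tau)=c].
\]
The law of total variance splits $\Var z^L$ into three parts. We bound each by
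$m^{-4}$.

\begin{enumerate}
\item \emph{Variance over the probes.} Given $(b,\varphi,c)$, the variable $z^L$
  is an average of $q_s$ independent variables in $[0,\kappa_{s-1}]$. Its
  variance is at most $\kappa_{s-1}^2/q_s=m^{-4}$.

\item \emph{Variance over the coloring.} Given $b$, the variance of $\psi$ is at
  most $(\kappa/m)\max_\tau\mu_b(\tau)$. We claim that
  $\EE_b\max_\tau\mu_b(\tau)\le\kappa\delta$.

  To see this, give each $b$ a maximizing label. To label $a$, choose a uniform
  $i\in[D]$, a uniform $u$ with $u_i=a$, and a uniform index in $[\kappa]$. If
  $u$ is light and the index selects an item $(u,\sigma)$ in a fixed list of
  the items of $X$ at $u$, use the label $\sigma_i$. Otherwise use any label.
  In expectation this labeling satisfies at least a fraction
  $\EE_b\max_\tau\mu_b(\tau)/\kappa$ of the edges, which proves the claim. So
  this part is at most $\kappa^2\delta/m=m^{-4}$.

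\item \emph{Variance over $b$.} Let $N(u)=n_u\one[u\text{ is light}]$ and
  $N_i(a)=\EE[N(u)\mid u_i=a]$, for uniform $u$. Then $\EE[\psi\mid b]$ is $1/m$
  times the average of $N_i(a)$ over $i\in[D]$ and the neighbors $a$ of $b$. By
  convexity and biregularity, its variance is at most
  $\sum_i\Var(N_i)/(m^2D)$. The centered variables $N_i(u_i)-\EE N$ are
  projections of $N-\EE N$ onto mutually orthogonal subspaces. Hence
  $\sum_i\Var(N_i)\le\Var N\le\kappa^2$, and this part is at most
  $\kappa^2/(m^2D)=m^{-4}$.
\end{enumerate}

It follows that
\[
  \EE\max\{1/m,z^L\}\le\frac1m+\frac1{m^2}+\sqrt{\Var z^L}\le\frac1m+\frac3{m^2}\,.
\]
By \eqref{eq:split}, the revenue in a \textsc{no} instance is at most
$(m+7)/m^2$. The ratio of \eqref{eq:yes} to this bound tends to $2$ as $m$
grows. This completes the proof of \Cref{thm:hard}.\qed

\end{document}
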